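\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Diag}{\mathit{Diag}}
\DeclareMathOperator{\dv}{div}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{nonumcor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Small Hamiltonian Stationary Tori via a Lagrange Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

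\begin{abstract}
We give a short construction of small Hamiltonian stationary Lagrangian tori in a K\"ahler manifold, using the implicit function theorem and Fourier series. It yields all the conclusions of the theorem of Butscher and Corvino, in every dimension. The curvature hypothesis has to be taken in the form found by Lee: we show that with the Ricci curvature hypothesis of the 2008 preprint, the statement is false.
\end{abstract}

\section{Introduction and Statement of Results}

Let $(M,g,\omega,J)$ be a K\"ahler manifold of complex dimension $n$. A compact Lagrangian submanifold of $M$ is \emph{Hamiltonian stationary} if the first variation of its volume vanishes along every Hamiltonian vector field. Equivalently, the tangent field $J\vec H$ is divergence-free, where $\vec H$ is the mean curvature vector. The notion and the equivalence can be found in Oh \cite{oh}, who also analyzed the basic examples, the products of circles in $\C^n$. The subject has since been developed through integrable systems by H\'elein and Romon \cite{hr} and through area minimization by Schoen and Wolfson \cite{sw}.

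Ye \cite{ye} found small constant mean curvature spheres near each non-degenerate critical point of the scalar curvature of a Riemannian manifold. Butscher and Corvino \cite{bc} formulated an analogue for Hamiltonian stationary tori when $n=2$, in which one must select a unitary frame as well as a point. (We refer throughout to their preprint of November 2008.) Joyce, Lee and Schoen \cite{jls} showed that small Hamiltonian stationary tori exist in every compact symplectic manifold with a compatible metric, without locating them. Lee \cite{lee} located them in K\"ahler manifolds of any dimension, and noted that her curvature condition differs from that of \cite{bc}.

To state the result, let $\mathbf U_n(M)$ be the bundle of unitary frames $\U:\C^n\to T_pM$, and let $\Diag\subset U(n)$ be the diagonal subgroup. To each frame we attach a holomorphic normal chart $\chi_\U$, as in Section \ref{sec:charts}. For $r\in\R^n_+$ small and $X:\T^n\to\R^n$ with $|X^j|<1$, set
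$$\mu_X\big(\Sigma_r(\U)\big):=\Big\{\chi_\U\big(r_1(1+X^1(\theta))\me^{\mi\theta_1},\dots,r_n(1+X^n(\theta))\me^{\mi\theta_n}\big):\theta\in\T^n\Big\}.$$
This is an embedded torus, the deformation of the coordinate torus $\Sigma_r(\U)$ by the section of $J(T\Sigma_r(\U))$ with components $X^j$. As in \cite{bc}, we write $r=\rho a$, where the unit vector $a$ is fixed and $\rho=\|r\|$ is small. The weighted norm $\|X\|_{C^{k,\alpha}_w}$ of \cite{bc} is the H\"older norm for $\rho^{-2}$ times the induced metric, so it is uniformly equivalent to the norm of $C^{k,\alpha}(\T^n)$. The holomorphic sectional curvatures and the Ricci curvatures of the frame vectors define two functions on $\mathbf U_n(M)/\Diag$:
$$\Hol_r([\U]):=\sum_j r_j^2R_{j\bar jj\bar j}\qquad\text{and}\qquad \mathcal F_r([\U]):=\sum_j r_j^2R_{j\bar j}\,.$$
Their critical points depend on $r$ only through $a$.

\begin{mainthm}
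Fix a unit vector $a\in\R^n_+$ and a frame $\U_0\in\mathbf U_n(M)$.
\begin{enumerate}
\item[(a)] Suppose $[\U_0]$ is a non-degenerate critical point of $\Hol_a$. For every sufficiently small $\rho>0$ there are a frame $\U_\rho$ and a smooth $X_\rho$ such that $\mu_{X_\rho}(\Sigma_{\rho a}(\U_\rho))$ is Hamiltonian stationary Lagrangian. They depend smoothly on $\rho$, and for all $k\in\N$ and $\alpha\in(0,1)$,
$$\|X_\rho\|_{C^{k,\alpha}_w}=\bigO(\rho^2)\qquad\text{and}\qquad \mathrm{dist}(\U_\rho,\U_0)=\bigO(\rho^2).$$
\item[(b)] Conversely, suppose the smooth tori $\mu_{X_i}(\Sigma_{\rho_ia}(\U_i))$ are Hamiltonian stationary Lagrangian, where $\rho_i\to0$, $\U_i\to\U_0$, and $X_i\to0$ in $C^2(\T^n)$. Then $[\U_0]$ is a critical point of $\Hol_a$.
\end{enumerate}
\end{mainthm}

For $n=2$, part (a) is the Main Theorem of \cite{bc} with one change: the hypothesis is placed on Lee's function $\Hol_r$ instead of $\mathcal F_r$. We do not prove the statement with $\mathcal F_r$, because part (b) shows that it is false.

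\begin{nonumcor}
Let $n=2$ and $a_1\ne a_2$. There is a compact K\"ahler surface on which $\mathcal F_a$ has a non-degenerate critical point at which the conclusion of (a) fails.
\end{nonumcor}

The existence of the tori in (a) is due to Lee, and our contribution to (a) is the proof. Lee gives two arguments, both built on \cite{jls}. They construct a family of Darboux charts by Moser's method, expand the metric in those charts, pass to a Lagrangian neighbourhood, and solve a fourth-order elliptic equation. The argument of \cite{bc} stays in holomorphic charts, but has to linearize the stationarity equation along non-Lagrangian surfaces and study a non-self-adjoint system.

We avoid all of these steps by imposing the Lagrangian condition through a multiplier. The problem becomes an unconstrained one for a first-order functional, volume minus action, which makes sense on every torus in every chart. Only its Euclidean Hessian is needed, and $\Hol_a$ appears on evaluating it on the undeformed torus. A single symmetry, rotation of the frame by $\Diag$, then gives both the regularity of the solution and the $\bigO(\rho^2)$ bound on the frame.

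Several ingredients are borrowed. The reduction to a function on the frame bundle is the strategy of \cite{jls} and of Lee's second proof; compare Pacard and Xu \cite{px} for constant mean curvature. The kernel computation in Section \ref{sec:kernel} goes back to Oh \cite{oh}. The analogy between a multiplier for the Lagrangian constraint and the pressure of an incompressible fluid is known; see for instance \cite{riviere}. Deducing regularity from smooth dependence on a group parameter is a device of Angenent \cite{angenent}.

\section{Geometric Preliminaries}

\subsection{Holomorphic Normal Charts}
\label{sec:charts}

Our conventions are $\omega=g(J\cdot,\cdot)$ and, in holomorphic coordinates, $\omega=\frac{\mi}{2}\sum g_{j\bar k}\,\dif z_j\wedge\dif\bar z_k$. Fix one holomorphic chart around the base point of $\U_0$. Let $\mathcal N$ be the set of all unitary frames over a relatively compact ball about that point. Since $g$ is K\"ahler, its Christoffel symbols at $p$ form a symmetric complex-bilinear map $\Gamma_p$. For $\U\in\mathcal N$ based at $p$, define
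\begin{equation}\label{eqn:chart}
\chi_\U(z):=p+\U z-\tfrac12\Gamma_p(\U z,\U z).
\end{equation}
These maps are holomorphic charts on a fixed small ball, and $\chi_{\U\gamma}=\chi_\U\circ\gamma$ for $\gamma\in U(n)$. The Christoffel symbols of $\chi_\U^*g$ vanish at the origin, so its coefficients satisfy
\begin{equation}\label{eqn:normal}
g^\U_{j\bar k}(z)=\delta_{jk}+\bigO(|z|^2),\qquad \frac{\partial^2g^\U_{j\bar k}}{\partial z_l\,\partial\bar z_m}(0)=-R_{j\bar kl\bar m},\qquad R_{j\bar j}=\sum_kR_{j\bar jk\bar k}.
\end{equation}
The curvature convention of \cite{bc} differs by a constant factor, which does not affect critical points.

\begin{rmk}
Any other smooth family of holomorphic normal charts differs from \eqref{eqn:chart} by maps $z\mapsto z+\bigO(|z|^3)$. After dilation by $\rho^{-1}$, these maps are $\bigO(\rho^2)$-close to the identity in every $C^k$. Our tori are therefore radial graphs in the other charts too, and the conditions $X=\bigO(\rho^2)$ and $X_i\to0$ are preserved. So the results do not depend on the choice \eqref{eqn:chart}.
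\end{rmk}

\subsection{A Functional for Hamiltonian Stationary Lagrangian Tori}

Give $\T^n$ the flat metric $\sum a_j^2\,\dif\theta_j^2$, and let $\dif\sigma$ be its measure, normalized to have mass one. Put $\kappa_j:=1/a_j$. We use the orthonormal frame $\partial_j:=\kappa_j\,\partial/\partial\theta_j$ to identify vector fields, one-forms and $\R^n$-valued functions on $\T^n$. Thus $\kappa$ is the constant vector field $\sum\kappa_j\partial_j$. The operators $\nabla$, $\dv$ and $\Delta=\sum\partial_j^2$ refer to the flat metric. Put $\eta:=\frac12\sum a_j^2\,\dif\theta_j$.

Let $f$ be a smooth immersion of $\T^n$ into a K\"ahler manifold with $\omega=\dif\lambda$, and let $\nu_f$ be the ratio of the volume density of $f^*g$ to the flat one. For a smooth vector field $V$ on $\T^n$ with $\dv V=0$, define
$$E(f,V):=\int_{\T^n}\Big(\nu_f-(f^*\lambda-\eta)(V)\Big)\,\dif\sigma .$$
Since $\dv V=0$, adding an exact form to $\lambda$ does not change $E$.

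\begin{lemma}\label{lem:var}
The first variation of $E(\cdot,V)$ along a vector field $Y$ over $f$ is
$$\delta E(Y)=\int_{\T^n}g\big(Jf_*V-\nu_f\vec H,\,Y\big)\,\dif\sigma .$$
If $f$ is Lagrangian, then $\delta E(Y)=0$ for all tangential $Y$, and $f$ is Hamiltonian stationary if and only if $Jf_*V=\nu_f\vec H$ for some $V$ with $\dv V=0$.
\end{lemma}

\begin{proof}
By Cartan's formula, the variation of $f^*\lambda$ is $\dif(\lambda(Y))+\omega(Y,f_*\,\cdot\,)$. The exact term integrates to zero against $V$, and $\omega(Y,f_*V)=-g(Jf_*V,Y)$. Together with the first variation of volume, this gives the formula.

If $f$ is Lagrangian, then both $Jf_*V$ and $\vec H$ are normal. Moreover, there is a unique vector field $V$ with $J\vec H=-f_*(V/\nu_f)$, and the divergence of $V/\nu_f$ in the metric $f^*g$ is $\nu_f^{-1}\dv V$.
\end{proof}

\section{The Approximate Solution}

\subsection{Rescaling}

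Let $B:=\{|z|<2\}\subset\C^n$. For $\U\in\mathcal N$ and small $\rho\in\R$, \emph{of either sign or zero}, let $g_{\rho,\U}$ be the K\"ahler metric on $B$ with coefficients $g^\U_{j\bar k}(\rho z)$. For $\rho\neq0$ it is the pull-back of $\rho^{-2}g$ by $\chi_{\rho,\U}(z):=\chi_\U(\rho z)$. It is therefore enough to find Hamiltonian stationary Lagrangian tori for $g_{\rho,\U}$. As a primitive of its K\"ahler form we take
$$\lambda_{\rho,\U}\big|_z:=\int_0^1 t\,\omega_{\rho,\U}\big|_{tz}(z,\cdot)\,\dif t.$$
These objects are smooth in $(\rho,\U,z)$. By \eqref{eqn:normal} they differ by $\bigO(\rho^2)$ from the Euclidean ones, which we mark with a circle. In particular, $\mathring\lambda=\frac12\sum|z_j|^2\dif\theta_j$. From $\chi_{\U\gamma}=\chi_\U\circ\gamma$ we get
\begin{equation}\label{eqn:sym}
g_{\rho,\U\gamma}=\gamma^*g_{\rho,\U}\quad(\gamma\in U(n))\qquad\text{and}\qquad g_{-\rho,\U}=g_{\rho,-\U},
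\end{equation}
and the same identities hold for $\lambda_{\rho,\U}$.

For $x:\T^n\to\R^n$ with $|x_j|<a_j$, define an embedding into $B$ by
$$f_x:=\sum_j(a_j+x_j)N_j,\qquad N_j:=\me^{\mi\theta_j}\epsilon_j,$$
where $\epsilon_1,\dots,\epsilon_n$ is the standard basis. The chart $\chi_{\rho,\U}$ takes its image to $\mu_X(\Sigma_{\rho a}(\U))$, with $X^j=x_j/a_j$. The fields $N_j$ span a complement to the tangent space of $f_x$. The approximate solution is $(f,V)=(f_0,\kappa)$, and we note that $f_0^*\mathring\lambda=\eta$.

Write $E_{\rho,\U}(x,W)$ for $E(f_x,\kappa+W)$, computed with $g_{\rho,\U}$ and $\lambda_{\rho,\U}$. Taylor's theorem gives
\begin{equation}\label{eqn:split}
E_{\rho,\U}(x,W)=\mathring E(x,W)+\rho^2\hat E(\rho,\U,x,W),
\end{equation}
where $\hat E$ is the integral of a smooth function of $(\rho,\U,\theta,x,\nabla x,W)$.

Moving the frame has the same effect as moving the torus. Indeed, let $\rho\ne0$, let $\U(t)$ be a curve of frames with $\U(0)=\U$, and put $\psi_t:=\chi_{\rho,\U}^{-1}\circ\chi_{\rho,\U(t)}$. For small $t$ this is defined on a ball containing the image of $f_x$. There it pulls $g_{\rho,\U}$ back to $g_{\rho,\U(t)}$, and $\lambda_{\rho,\U}$ back to $\lambda_{\rho,\U(t)}$ plus an exact form. Hence, for fixed $(x,W)$,
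\begin{equation}\label{eqn:move}
\frac{\dif}{\dif t}\Big|_{t=0}E_{\rho,\U(t)}(x,W)=\delta E(\dot\psi\circ f_x),
\end{equation}
where a dot denotes the derivative at $t=0$.

\subsection{The Equations}

Let $\Pi$ be the $L^2$-orthogonal projection onto the divergence-free fields, whose kernel consists of the exact one-forms. By Lemma \ref{lem:var} and the definition of $E$, the $L^2$-gradients of $E_{\rho,\U}$ in $x$ and in $W$ are $P_{\rho,\U}$ and $-Q_{\rho,\U}$, where
$$P_{\rho,\U}(x,W)_j:=g_{\rho,\U}\big(J(f_x)_*(\kappa+W)-\nu_{f_x}\vec H,\,N_j\big),\qquad Q_{\rho,\U}(x):=\Pi\big(f_x^*\lambda_{\rho,\U}-\eta\big).$$
If $Q=0$, then $f_x^*\lambda_{\rho,\U}$ is closed, so $f_x$ is Lagrangian. If also $P=0$, then $\delta E$ vanishes on multiples of the $N_j$ and on tangential fields, hence on all fields. By Lemma \ref{lem:var}, \emph{every smooth solution of $P=0$, $Q=0$ is a Hamiltonian stationary Lagrangian torus.}

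Fix an integer $\ell>n/2$. Let $H^\ell$ denote the Sobolev space on $\T^n$, and $\mathcal D^\ell$ the space of divergence-free fields in it. Recall that $H^\ell\subset C^0$, and that composition with a smooth function is a smooth operation on $H^\ell$. Since $P$ is pointwise a smooth function of $(\rho,\U,\theta,x,\nabla x,\nabla^2x,W)$, it is a smooth map of $(\rho,\U)$ and small $(x,W)\in H^{\ell+2}\times\mathcal D^\ell$ into $H^\ell$. For $Q$, the Hodge decomposition on the flat torus gives
$$Q_{\rho,\U}(x)=\int_{\T^n}\big(f_x^*\lambda_{\rho,\U}-\eta\big)\,\dif\sigma+\dif^*G\big(f_x^*\omega_{\rho,\U}\big),$$
where $G$ is the Green operator. The form $f_x^*\omega_{\rho,\U}$ involves only $x$ and $\nabla x$, so it lies in $H^{\ell+1}$, and $\dif^*G$ is a Fourier multiplier of order $-1$. Thus $Q$ is a smooth map into $\mathcal D^{\ell+2}$.

\section{Analysis of the Linearized Operator}

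\subsection{The Euclidean Linearization}

The Euclidean metric induces $(1+\kappa_jx_j)^2\delta_{jk}+\partial_jx\cdot\partial_kx$ on $f_x$. Therefore
$$\nu_{f_x}=\prod_j(1+\kappa_jx_j)+\tfrac12|\nabla x|^2+\cdots\qquad\text{and}\qquad (f_x^*\mathring\lambda-\eta)(\partial_j)=x_j+\tfrac12\kappa_jx_j^2,$$
where the dots stand for terms of order at least three. The linear terms cancel in $\mathring E$, leaving
\begin{equation}\label{eqn:hess}
\mathring E(x,W)=1+\int_{\T^n}\Big(\tfrac12|\nabla x|^2+\tfrac12(\kappa\cdot x)^2-\sum_j\kappa_j^2x_j^2-W\cdot x+\cdots\Big)\,\dif\sigma .
\end{equation}
So at $\rho=0$ the map $(P,Q)$ vanishes at the origin, and its linearization there is
$$(x,W)\mapsto(Lx-W,\ \Pi x),\qquad (Lx)_j:=-\Delta x_j+(\kappa\cdot x)\kappa_j-2\kappa_j^2x_j .$$

\subsection{The Kernel}
\label{sec:kernel}

For $m\in\Z^n$ put $\xi_j:=\kappa_jm_j$. The scalar operator $\dv L\nabla$ multiplies $\me^{\mi m\cdot\theta}$ by $-q(m)$, where
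\begin{align*}
q(m)&=|\xi|^4+(\kappa\cdot\xi)^2-2\sum_j\kappa_j^2\xi_j^2\\
&=\sum_j\kappa_j^4\,m_j^2(m_j^2-1)+\sum_{j\ne k}\kappa_j^2\kappa_k^2\,m_jm_k(m_jm_k+1).
\end{align*}
Each term in the last line is non-negative. They all vanish exactly when every $m_j\in\{0,\pm1\}$ and $m_jm_k\in\{0,-1\}$ for $j\neq k$. So the zero set of $q$ is $Z:=\{0,\ \pm\epsilon_j,\ \epsilon_j-\epsilon_k\}$. Since the leading term of $q$ is $|\xi|^4$, there is $c>0$ with $q(m)\ge c|m|^4$ for $m\notin Z$.

Let $\K$ be the space of gradients of real trigonometric polynomials with frequencies in $Z$. Its elements come from rigid motions: each $\zeta\in\K$ can be written
\begin{equation}\label{eqn:killing}
\zeta_j=\mathring g(Af_0+b,\,N_j),\qquad A\in\mathfrak u(n),\quad b\in\C^n,
\end{equation}
with $(A,b)$ depending linearly on $\zeta$. To see this, let $\beta\in\C$. The translation $b=\beta\epsilon_j$ produces the field $\mathrm{Re}(\beta\me^{-\mi\theta_j})\,\epsilon_j$. For $j\neq k$, the matrix whose only non-zero entries are $A_{jk}=\beta$ and $A_{kj}=-\bar\beta$ produces $a_ja_k\,\mathrm{Re}(\beta\me^{\mi(\theta_k-\theta_j)})\,(\kappa_j\epsilon_j-\kappa_k\epsilon_k)$. These fields span $\K$.

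\begin{lemma}\label{lem:iso}
The map $(x,W,\zeta)\mapsto(Lx-W-\zeta,\ \Pi x)$ is an isomorphism from
$\mathcal B:=(H^{\ell+2}\cap\K^\perp)\times\mathcal D^\ell\times\K$ onto $H^\ell\times\mathcal D^{\ell+2}$. Here $\K^\perp$ is the $L^2$-orthogonal complement.
\end{lemma}

\begin{proof}
The map is bounded, so it suffices to show that each $(u,v)$ has exactly one preimage. The conditions $\Pi x=v$ and $x\perp\K$ say that $x=v+\nabla\phi$, where $\phi\in H^{\ell+3}$ has no frequencies in $Z$. Write $\zeta=\nabla h$, where $h$ has frequencies in $Z\setminus\{0\}$. We must take $W=Lx-\zeta-u\in H^\ell$, and the only remaining requirement is $\dv W=0$. In Fourier coefficients this reads
$$-q(m)\hat\phi(m)+|\xi|^2\hat h(m)=\hat F(m),\qquad F:=\dv(u-Lv)\in H^{\ell-1}.$$
It is trivial for $m=0$, determines $\hat h(m)$ for $m\in Z\setminus\{0\}$, and determines $\hat\phi(m)$ for $m\notin Z$. The bound $q(m)\ge c|m|^4$ gives $\phi\in H^{\ell+3}$.
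\end{proof}

\section{Solving the Hamiltonian Stationary Lagrangian Equations}

\subsection{The Projected Problem}

\begin{prop}\label{prop:proj}
For all small $\rho\in\R$ and all $\U\in\mathcal N$ there is a unique small $w_{\rho,\U}=(x,W,\zeta)\in\mathcal B$ with
$$P_{\rho,\U}(x,W)=\zeta\qquad\text{and}\qquad Q_{\rho,\U}(x)=0.$$
It is a smooth function of $(\rho,\U,\theta)$, and it is $\bigO(\rho^2)$ in every $C^k(\T^n)$, uniformly in $\U$. The smooth function $\mathcal E(\rho,\U):=E_{\rho,\U}(x,W)$ is invariant under $\Diag$ and even in $\rho$.
\end{prop}

\begin{proof}
At $\rho=0$ the equations do not involve $\U$ and are solved by $w=0$. By Lemma \ref{lem:iso}, the implicit function theorem applies, uniformly over the compact closure of $\mathcal N$. It gives a smooth map $(\rho,\U)\mapsto w_{\rho,\U}\in\mathcal B$ whose value is the only solution in a fixed ball about the origin.

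For $\tau\in\T^n$ let $D_\tau:=\mathrm{diag}(\me^{\mi\tau_1},\dots,\me^{\mi\tau_n})$. Then $D_\tau f_{x(\cdot+\tau)}=f_x(\cdot+\tau)$. Translations of $\T^n$ preserve $\kappa$, $\eta$, $\Pi$, $\K$ and the norms. So by \eqref{eqn:sym} and uniqueness,
\begin{equation}\label{eqn:equiv}
w_{\rho,\U D_\tau}=w_{\rho,\U}(\cdot+\tau)\qquad\text{and}\qquad\mathcal E(\rho,\U D_\tau)=\mathcal E(\rho,\U).
\end{equation}
In particular $w_{\rho,\U}(\theta)=w_{\rho,\U D_\theta}(0)$. Evaluation at $0$ is a bounded linear map on $\mathcal B$, so the right side is smooth in $(\rho,\U,\theta)$.

The $\rho$-derivative of the equations vanishes at $\rho=0$. Hence $w$ and $\partial_\rho w$ both vanish there, and $w$ is $\rho^2$ times a smooth function of $(\rho,\U,\theta)$. This gives the estimates. Finally $-I\in\Diag$, so \eqref{eqn:sym} and \eqref{eqn:equiv} give $\mathcal E(-\rho,\U)=\mathcal E(\rho,-\U)=\mathcal E(\rho,\U)$.
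\end{proof}

\subsection{The Existence Condition}

\begin{prop}\label{prop:crit}
For all sufficiently small $\rho>0$, we have $\zeta=0$ at every critical point $\U\in\mathcal N$ of $\mathcal E(\rho,\cdot)$.
\end{prop}

\begin{proof}
Choose $(A,b)$ for $\zeta$ as in \eqref{eqn:killing}, so that $|A|+|b|\le C\|\zeta\|$, where $\|\cdot\|$ is the $L^2$ norm. Take a curve of frames through $\U$ whose velocity is the vertical vector $\U A$ plus the horizontal lift of $\rho\,\U b$. In the fixed chart, $\dot p=\rho\,\U b$ and $\dot\U=\U A+\bigO(\rho|b|)$. Differentiating \eqref{eqn:chart} gives
$$\dot\chi_{\rho,\U}(z)=\rho\,\U(Az+b)+\bigO(\rho^2\|\zeta\|)\qquad\text{and}\qquad \dif\chi_{\rho,\U}=\rho\,\U+\bigO(\rho^2).$$
Hence the field in \eqref{eqn:move} is $\dot\psi(z)=Az+b+\bigO(\rho\|\zeta\|)$. Write $\dot\psi\circ f_x$ as $\sum y_jN_j$ plus a field tangent to $f_x$. Since $x=\bigO(\rho^2)$ in $C^1$, it follows from \eqref{eqn:killing} that $y=\zeta+\bigO(\rho\|\zeta\|)$.

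Now differentiate $\mathcal E=E_{\rho,\U}(x,W)$ along the curve. The variation of $W$ contributes nothing because $Q=0$. The variation of $x$ contributes $\int\zeta\cdot\dot x\,\dif\sigma$, which is zero because $\dot x\perp\K$. What remains is \eqref{eqn:move}, in which the tangential part drops out because $f_x$ is Lagrangian. Since $P=\zeta$, we obtain
$$0=\dot{\mathcal E}=\delta E\Big(\sum_jy_jN_j\Big)=\int_{\T^n}\zeta\cdot y\,\dif\sigma=\big(1+\bigO(\rho)\big)\|\zeta\|^2 .$$
The constants are uniform over $\mathcal N$, so $\zeta=0$ when $\rho$ is small.
\end{proof}

The next lemma is the only curvature computation in the proof.

\begin{lemma}\label{lem:exp}
We have $\hat E(0,\U,0,0)=-\frac14\Hol_a([\U])$.
\end{lemma}

\begin{proof}
We compute $E(f_0,\kappa)$ modulo $\bigO(\rho^3)$. Put $u_j(z):=g^\U_{j\bar j}(\rho z)-1$. Let $M_j(s)$ be the mean of $u_j$ over the torus on which $|z_j|=s$ and $|z_k|=a_k$ for $k\ne j$. The only quadratic monomials in $z,\bar z$ with non-zero mean are the $|z_k|^2$, so \eqref{eqn:normal} gives
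$$M_j(s)\equiv-\rho^2\Big(s^2R_{j\bar jj\bar j}+\sum_{k\ne j}a_k^2R_{j\bar jk\bar k}\Big).$$
The metric induced on $f_0$ is $\delta_{jk}+\bigO(\rho^2)$, with diagonal entries $1+u_j$. So the volume term is
\begin{equation}\label{eqn:vol}
\int_{\T^n}\nu_{f_0}\,\dif\sigma\equiv1+\frac12\sum_jM_j(a_j)\equiv1-\frac{\rho^2}2\sum_{j,k}a_k^2R_{j\bar jk\bar k}.
\end{equation}
For the action term, recall that $\kappa=\sum a_j^{-2}\,\partial/\partial\theta_j$. Each $\theta_j$-circle of $f_0$ bounds a disc $|z_j|\le a_j$, on which $\omega_{\rho,\U}-\mathring\omega$ is $u_j$ times the Euclidean area form. By Stokes' theorem,
\begin{align*}
\int_{\T^n}f_0^*(\lambda_{\rho,\U}-\mathring\lambda)(\kappa)\,\dif\sigma&=\sum_j\frac1{a_j^2}\int_0^{a_j}M_j(s)\,s\,\dif s\\
&\equiv-\frac{\rho^2}4\sum_ja_j^2R_{j\bar jj\bar j}-\frac{\rho^2}2\sum_{j\ne k}a_k^2R_{j\bar jk\bar k}.
\end{align*}
Subtracting this from \eqref{eqn:vol} cancels the terms with $j\ne k$ and leaves $1-\frac14\rho^2\Hol_a$.
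\end{proof}

\begin{rmk}
The right side of \eqref{eqn:vol} is $1-\frac12\rho^2\mathcal F_a$. Thus the Ricci function of \cite{bc} is what the volume alone produces. The action term has the same order and cannot be dropped.
\end{rmk}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of (a)]
Since $w=\bigO(\rho^2)$, equations \eqref{eqn:split} and \eqref{eqn:hess} and Lemma \ref{lem:exp} give $\mathcal E=1-\frac14\rho^2\Hol_a+\bigO(\rho^3)$. By Taylor's theorem and Proposition \ref{prop:proj},
$$\mathcal G(\rho,[\U]):=4\rho^{-2}\big(1-\mathcal E(\rho,\U)\big)$$
extends smoothly across $\rho=0$, is even in $\rho$, and equals $\Hol_a$ at $\rho=0$. Because $[\U_0]$ is non-degenerate, the implicit function theorem gives a unique critical point $[\U_\rho]$ of $\mathcal G(\rho,\cdot)$ near $[\U_0]$, depending smoothly on $\rho$. By uniqueness it is even in $\rho$. Lift it to a frame $\U_\rho$ by a local section through $\U_0$. The lifted curve is smooth and even, so $\mathrm{dist}(\U_\rho,\U_0)=\bigO(\rho^2)$.

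By Proposition \ref{prop:crit}, the smooth solution $w_{\rho,\U_\rho}=(x,W,\zeta)$ has $\zeta=0$. Hence $P=0$ and $Q=0$, and $f_x$ is Hamiltonian stationary Lagrangian. Set $X^j_\rho:=x_j/a_j$. The bounds on $X_\rho$ follow from Proposition \ref{prop:proj}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $x^{(i)}$ correspond to $X_i$, and write $f=f_{x^{(i)}}$. Lemma \ref{lem:var} provides divergence-free fields $W^{(i)}$ with $Jf_*(\kappa+W^{(i)})=\nu_f\vec H$ in the metric $g_{\rho_i,\U_i}$. The Euclidean mean curvature of $f_0$ is $-\sum\kappa_jN_j=J(f_0)_*\kappa$, and $x^{(i)}\to0$ in $C^2$. Hence $W^{(i)}\to0$ uniformly. Since $\delta E=0$, equations \eqref{eqn:move} and \eqref{eqn:split} show that the differential of $\hat E$ in the frame variable vanishes at $(\rho_i,\U_i,x^{(i)},W^{(i)})$. By continuity it vanishes at $(0,\U_0,0,0)$, where it equals $-\frac14\dif\Hol_a$ by Lemma \ref{lem:exp}.
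\end{proof}

\subsection{Proof of the Corollary}

By part (b), it suffices to find a non-degenerate critical point of $\mathcal F_a$ that is not critical for $\Hol_a$. Near $0\in\C^2$, take $g_{j\bar k}=\partial_{z_j}\partial_{\bar z_k}\varphi$, where $\Lambda$ is a large constant and
$$\varphi:=|z|^2+\varphi_4+\Lambda|z|^6,\qquad \varphi_4:=|z_1|^4+\big(|z_1|^2-|z_2|^2\big)(z_1\bar z_2+\bar z_1z_2).$$
Cutting off $\varphi-|z|^2$ at a small radius $\varepsilon$ leaves a function of $C^2$ norm $\bigO(\varepsilon^2)$. So this germ can be transplanted into a flat compact complex torus.

The second summand of $\varphi_4$ is harmonic. Consequently
$$\log\det(g_{j\bar k})=4|z_1|^2+12\Lambda|z|^4+S(z)+\bigO(|z|^6),$$
where $S$ is a quartic form independent of $\Lambda$. The Ricci tensor is minus the complex Hessian of this function. Write frames as $T(z)\gamma$, where $\gamma\in U(2)$ and $T(z)$ is the Gram--Schmidt orthonormalization of the coordinate frame. Then $T$ is even in $z$, $T(0)=I$, and the $2$-jet of $T$ at $0$ is independent of $\Lambda$. Let $\U_0$ be the frame with $z=0$ and $\gamma=I$.
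\begin{itemize}
\item On the fibre $z=0$ we have $\mathcal F_a=-4a_2^2-4(a_1^2-a_2^2)|\gamma_{11}|^2$. Since $a_1\ne a_2$, this is a height function on the sphere $U(2)/\Diag$, with a non-degenerate critical point at $[I]$.
\item The function $\mathcal F_a$ is even in $z$. So its first $z$-derivatives and its mixed second derivatives in $z$ and $\gamma$ vanish at $z=0$.
\item For $\gamma=I$, the quadratic part of $\mathcal F_a$ in $z$ is $-24\Lambda\sum_ja_j^2(|z|^2+|z_j|^2)$ plus a form independent of $\Lambda$. It is negative definite for large $\Lambda$.
\end{itemize}
Thus $[\U_0]$ is a non-degenerate critical point of $\mathcal F_a$.

On the other hand, $R(v,\bar v,v,\bar v)=-4\varphi_4(v)$ at the origin, since $\varphi_4$ has bidegree $(2,2)$. Along the frames $\big((\cos t,\sin t),\,(-\sin t,\cos t)\big)$ at the origin, we therefore have
$$\Hol_a=-4\big(a_1^2\cos^4t+a_2^2\sin^4t+\cos2t\,\sin2t\big).$$
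Its derivative at $t=0$ is $-8$, so $[\U_0]$ is not a critical point of $\Hol_a$. \qed

\end{document}
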